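\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\poi}{\operatorname{Poi}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\bad}{\operatorname{bad}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\port}{\operatorname{port}}
\newcommand{\eps}{\varepsilon}

\title{\textsc{The tallest Kingman forests}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kingman's coalescent on a graph $G$ repeatedly merges two trees whose roots are adjacent in $G$. It ends with a random spanning forest, the \emph{Kingman forest} of $G$. We prove that the largest expected height of a Kingman forest, over all graphs with $n$ vertices, is
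\[
e\log n-\tfrac12\log\log n+O(1).
\]
Thus no graph produces more than logarithmic height. The complete graph, which produces the random recursive tree, has the optimal leading constant but falls short of the maximum by $\log\log n+O(1)$. We also solve the extremal problem for graphs of maximum degree $\Delta$, to first order for every $\Delta\ge2$ and up to $O(1)$ when $\Delta$ is polynomial in $n$. Finally, we show that cliques exactly maximize the expected height of a vertex of given degree, and that adding edges can raise the expected number of trees from $O(\sqrt n)$ to order $n$. These results settle both questions of Addario-Berry, Atamanchuk and Kaye about general graphs.
\end{abstract}

\section{Introduction}

\subsection{Definitions and results}

Let $G$ be a finite simple graph. Start with the forest in which every vertex of $G$ is the root of a one-vertex tree. As long as some two roots are adjacent in $G$, pick an ordered pair $(u,v)$ of adjacent roots uniformly at random and make $v$ the parent of $u$, so that $u$ stops being a root. This is the \emph{Kingman coalescent on $G$}, introduced by Addario-Berry, Atamanchuk and Kaye \cite{AAK}. Its final state is the \emph{Kingman forest} $F(G)$. We write $\height(v)$ for the number of edges between $v$ and its root in $F(G)$, and $\height(F(G))$ for the largest of these numbers.

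Up to labelling, $F(K_n)$ is the uniform random recursive tree, so by \cite[Corollary 1.3]{AF},
\begin{equation}\label{eq:complete}
\ex[\height(F(K_n))]=e\log n-\tfrac32\log\log n+O(1).
\end{equation}
The same formula is proved in \cite{AAK} for $G_{n,p}$ with $p$ fixed. Section 7 of that paper poses two questions about general graphs. The first is whether the height can be of larger order than $\log n$. The second is whether adding edges makes the forest stochastically taller and its trees stochastically fewer. If it did, \eqref{eq:complete} would be the largest possible expected height.

Our main result determines the largest possible height up to an additive constant.

\begin{theorem}\label{thm:main}
Let $a_n=e\log n-\frac12\log\log n$. There is a constant $C$ such that the following hold for all $n\ge3$.
\begin{enumerate}
\item For every graph $G$ with $n$ vertices and every $x\ge0$,
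\[
\prob\big(\height(F(G))\ge a_n+x\big)\le Ce^{-x}.
\]
\item There is a graph $G_n$ with $n$ vertices such that $\ex|\height(F(G_n))-a_n|\le C$.
\end{enumerate}
\end{theorem}

This is the case $\Delta=n$ of a result for graphs of maximum degree at most $\Delta$. For integers $2\le\Delta\le n$, let $\mathcal G(n,\Delta)$ be the set of such graphs with $n$ vertices. Define $z=z(n,\Delta)\ge e$ and $a(n,\Delta)$ by
\begin{equation}\label{eq:centering}
z\log z-z+1=\frac{\log n}{\log\Delta},
\qquad
a(n,\Delta)=z\log\Delta-\frac{\log\log\Delta}{2\log z}.
\end{equation}

\begin{theorem}\label{thm:degree}
For each $\gamma\in(0,1]$ there is a constant $C$ such that, whenever $n^\gamma\le\Delta\le n$ and $\Delta\geq 2$:
\begin{enumerate}
\item $\prob(\height(F(G))\ge a(n,\Delta)+x)\le Cz^{-x}$ for all $G\in\mathcal G(n,\Delta)$ and $x\ge0$; and
\item $\ex|\height(F(G))-a(n,\Delta)|\le C$ for some $G\in\mathcal G(n,\Delta)$.
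\end{enumerate}
Moreover, as $n\to\infty$, uniformly over $2\le\Delta\le n$,
\begin{equation}\label{eq:firstorder}
\max_{G\in\mathcal G(n,\Delta)}\ex[\height(F(G))]=(1+o(1))\,z\log\Delta .
\end{equation}
\end{theorem}

The upper bounds come from inequalities for a single vertex that hold in every graph. Put $\pi_k(s)=\prob(\poi(s)\ge k)$.

\begin{theorem}\label{thm:vertex}
Let $v$ be a vertex of degree $d$ in a finite graph $G$. Let $c_j(v)$ be the number of self-avoiding paths with $j$ edges that start at $v$. For all integers $k\ge0$ and reals $s\ge0$:
\begin{enumerate}
\item $\ex[\height(v)]\le\sum_{i=2}^{d+1}1/i$, with equality when $G=K_{d+1}$;
\item $\prob(\height(v)\ge k)\le\pi_k(s)+de^{-s}$; and
\item $\prob(\height(v)\ge k)\le\sum_{j=0}^k c_j(v)\,e^{-js}\,\pi_{k-j}(s)$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) involve only the degree of $v$, however large the degrees around it may be. By (i), the complete graph maximizes the expected height of each vertex. Nevertheless, both monotonicity properties proposed in \cite{AAK} fail.

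\begin{theorem}\label{thm:monotone}
The following hold.
\begin{enumerate}
\item There are spanning subgraphs $G_n$ of $K_n$ with
\[
\ex[\height(F(G_n))]=\ex[\height(F(K_n))]+\log\log n+O(1).
\]
\item The expected number of trees in $F(K_{m,m})$ is at most $\sqrt{2m}$. If all edges inside one side of $K_{m,m}$ are added, it becomes at least $\lfloor m/2\rfloor/5$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the sections}

Section \ref{sec:background} discusses earlier work and the ideas of the proofs. Section \ref{sec:roots} describes the evolution of the set of roots and proves Theorem \ref{thm:vertex}. Section \ref{sec:height} proves Theorems \ref{thm:main} and \ref{thm:degree}, assuming one estimate for a family of graphs $H_N$. Theorem \ref{thm:monotone} is proved in Section \ref{sec:monotone}. Section \ref{sec:construction} constructs $H_N$ and proves the deferred estimate, and Section \ref{sec:questions} lists some open problems.

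\subsection{Notation}

Logarithms are natural, and $\poi(s)$ is a Poisson random variable with mean $s$. We write $u\sim v$ for adjacency in $G$. For $R\subseteq V(G)$, the induced subgraph is $G[R]$, the number of neighbours of $v$ in $R$ is $d_R(v)$, and $R-y$ means $R\setminus\{y\}$. The letters $c$ and $C$ denote positive constants that may change between occurrences.

\section{Background and motivations}\label{sec:background}

Kingman \cite{Kin} introduced his coalescent as a model of genealogy. Its forest-valued form is a useful construction of the random recursive tree \cite{AE}. The height of that tree was found to first order by Devroye \cite{Dev} (see also Pittel \cite{Pit}), and up to $O(1)$ by Addario-Berry and Ford \cite{AF}. The extension to $G_{n,p}$ in \cite{AAK} rests on an exact identity: given its number of trees, $F(G_{n,p})$ is a relabelled random recursive forest. A general graph does not satisfy such an identity.

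The set of roots has also been studied by Krapivsky \cite{Kra}, under the name \emph{winner-takes-all process}, with exact results on paths and regular trees. In the compulsive gambler process of Aldous, Lanoue and Salez \cite{ALS}, meetings occur in the same way, but the winner is chosen with probability proportional to its size. These works mainly concern the survivors. A result closer in spirit to ours is the theorem of Fischer and Noever \cite{FN} that the random greedy independent set has dependency chains of length $O(\log n)$ on every graph. There the vertices are processed in a uniformly random order, whereas here the order depends on the graph.

For the upper bound, the difficulty is that the current root of a given tree is selected by the process, and might tend to have unusually many roots as neighbours. We handle this with a potential function that looks ahead along all self-avoiding paths from that root. The expected gain from moving to a neighbour is paid for by the rate at which these paths are destroyed. Recursions over self-avoiding paths are familiar from work of Godsil \cite{God} and Weitz \cite{Wei}. The function that we iterate is a Legendre-type transform of the Poisson tail.

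For the lower bound, recall why \eqref{eq:complete} has the coefficient $3/2$. In $F(K_n)$ the expected number of vertices of height at least $a_n$ is of order one, but such vertices come in rare large clusters, because all paths pass through the same few long-lived vertices. This effect, and the truncated second moment method that we use, go back to Bramson \cite{Bra}. Kistler and Schmidt \cite{KS} showed in a Gaussian model that weakening the correlations moves the logarithmic correction to its value for independent variables. Our task is to weaken the correlations by choosing the graph, without adding many vertices or shortening the paths. We use the fact that a clique with many more than $1/t$ vertices has about $1/t$ roots at time $t$, whatever its initial size. A path can therefore be diverted from a large clique into one of many much smaller cliques at almost no cost, provided that this happens late enough.

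\section{The root process}\label{sec:roots}

\subsection{Definition and distributional identities}

Let $(\xi_v)_{v\in V(G)}$ be independent exponential random variables with mean one. The \emph{root process} $(R_t)_{t\ge0}$ starts from $R_0=V(G)$, and the vertex $v$ leaves it at time
\[
T_v=\inf\Big\{t:\int_0^t d_{R_s}(v)\,ds\ge\xi_v\Big\}\in(0,\infty].
\]
Thus $R_t=\{v:T_v>t\}$. We say that $w$ \emph{outlives} $v$ if $T_w>T_v$. Almost surely the finite times $T_v$ are distinct, and the vertices with $T_v=\infty$ form an independent set.

\begin{lemma}\label{lem:representation}
Given $(\xi_v)$, let each $v$ with $T_v<\infty$ independently choose a uniform parent among the neighbours that outlive it. The resulting forest has the law of $F(G)$.
\end{lemma}

\begin{proof}
A uniform ordered pair of adjacent vertices of $R$ is obtained by choosing $y\in R$ with probability proportional to $d_R(y)$, and then a uniform neighbour of $y$ in $R$. The next set of roots is $R-y$, whichever neighbour is chosen. By the memoryless property, the root process jumps from $R$ to $R-y$ at rate $d_R(y)$, so its jump chain has the right law.
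\end{proof}

For $u\in R$, let $\height_R(u)$ be the height of $u$ in $F(G[R])$. Conditioning on the first merger gives, for every function $g$,
\begin{align}
\Big(\sum_{y\in R}d_R(y)\Big)\ex[g(\height_R(u))]
={}&\sum_{v\in R:\,v\sim u}\ex[g(1+\height_{R-u}(v))]\notag\\
&+\sum_{y\in R-u}d_R(y)\,\ex[g(\height_{R-y}(u))].\label{eq:firststep}
\end{align}

\subsection{The height of a single vertex}

We begin with the mean, where the balance between gain and loss is easiest to see.

\begin{proof}[Proof of Theorem \ref{thm:vertex}(i)]
Let $\lambda(d)=\sum_{i=2}^{d+1}1/i$. We prove $\ex[\height_R(u)]\le\lambda(d_R(u))$ by induction on $|R|$. We may assume that $d=d_R(u)\ge1$. Deleting a neighbour of $u$ lowers $\lambda(d_R(u))$ by $1/(d+1)$, so \eqref{eq:firststep} and the induction hypothesis give
\[
\Big(\sum_{y\in R}d_R(y)\Big)\big(\ex[\height_R(u)]-\lambda(d)\big)
\le\sum_{v\in R:\,v\sim u}\Big(1+\lambda(d_R(v)-1)-\lambda(d)-\frac{d_R(v)}{d+1}\Big).
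\]
By concavity, $\lambda(m)\le\lambda(d)+(m-d)/(d+1)$ for every integer $m\ge0$, with equality at $m=d-1$. Hence every summand is at most zero. In a clique all these inequalities are equalities.
\end{proof}

The tail bounds need a potential that sees more than the degree. For $k\ge1$ and $x\ge0$, define
\[
\psi_k(x)=\inf_{s\ge0}\big(\pi_k(s)+e^{-s}x\big).
\]
This function is nondecreasing and takes values in $[0,1]$, and $\psi_1(x)=\min\{x,1\}$. Since $\pi_k'(s)=e^{-s}s^{k-1}/(k-1)!$, for $k\ge2$ the infimum is attained where $s^{k-1}/(k-1)!=x$. At this value of $s$,
\begin{equation}\label{eq:optimizer}
\psi_k(x)=\pi_k(s)+e^{-s}x=\pi_{k-1}(s).
\end{equation}

Set $\Phi_k(R,u)=0$ for $u\notin R$. For $u\in R$, set $\Phi_0(R,u)=1$ and, for $k\ge1$,
\[
\Psi_k(R,u)=\sum_{v\sim u}\Phi_{k-1}(R-u,v),
\qquad
\Phi_k(R,u)=\psi_k\big(\Psi_k(R,u)\big).
\]
By induction on $k$, the quantity $\Phi_k(R,u)$ is nondecreasing in $R$. By definition,
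\begin{equation}\label{eq:tangent}
\Phi_k(R,u)\le\pi_k(s)+e^{-s}\Psi_k(R,u)
\qquad(k\ge1,\ u\in R,\ s\ge0).
\end{equation}
The next lemma is the key to all our upper bounds on $\height(F(G))$.

\begin{lemma}\label{lem:potential}
For $k\ge1$ and $u\in R$,
\[
\Psi_k(R,u)\le\sum_{y\in R}d_R(y)\big(\Phi_k(R,u)-\Phi_k(R-y,u)\big).
\]
\end{lemma}

\begin{proof}
All terms on the right are nonnegative, and the term $y=u$ is $d_R(u)\Phi_k(R,u)$. For $k=1$ this term alone equals $d_R(u)=\Psi_1(R,u)$.

Let $k\ge2$ and assume the lemma for $k-1$. Put $R'=R-u$, and let $s$ satisfy \eqref{eq:optimizer} for $x=\Psi_k(R,u)$. For $y\in R'$, applying \eqref{eq:tangent} to $R-y$ gives
\[
\Phi_k(R,u)-\Phi_k(R-y,u)\ge e^{-s}\sum_v\big(\Phi_{k-1}(R',v)-\Phi_{k-1}(R'-y,v)\big).
\]
Here and below, $v$ ranges over the neighbours of $u$ in $R$. Multiply by $d_R(y)\ge d_{R'}(y)$ and sum over $y\in R'$. Using the induction hypothesis, then \eqref{eq:tangent}, and then \eqref{eq:optimizer}, we obtain
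\begin{align*}
\sum_{y\in R'}d_R(y)\big(\Phi_k(R,u)-\Phi_k(R-y,u)\big)
&\ge\sum_v e^{-s}\Psi_{k-1}(R',v)\\
&\ge\sum_v\big(\Phi_{k-1}(R',v)-\pi_{k-1}(s)\big)\\
&=\Psi_k(R,u)-d_R(u)\Phi_k(R,u).
\end{align*}
Adding the term $y=u$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertex}(ii) and (iii)]
We claim that $\prob(\height_R(u)\ge k)\le\Phi_k(R,u)$ for all $k\ge0$ and $u\in R$. This is clear if $k=0$ or $d_R(u)=0$. Otherwise, \eqref{eq:firststep}, induction on $|R|$, and Lemma \ref{lem:potential} give
\begin{align*}
\Big(\sum_{y\in R}d_R(y)\Big)\prob(\height_R(u)\ge k)
&\le\Psi_k(R,u)+\sum_{y\in R}d_R(y)\Phi_k(R-y,u)\\
&\le\Big(\sum_{y\in R}d_R(y)\Big)\Phi_k(R,u).
\end{align*}
This proves the claim. Both (ii) and (iii) are trivial for $k=0$. For $k\ge1$, part (ii) follows from \eqref{eq:tangent} and $\Psi_k(R,u)\le d_R(u)$. Part (iii) follows by applying \eqref{eq:tangent} $k$ times with the same $s$. Each application deletes the current vertex and sums over its remaining neighbours, so the terms are indexed by self-avoiding paths.
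\end{proof}

\section{The height of $F(G)$}\label{sec:height}

We first put Theorem \ref{thm:vertex}(iii) in a form suited to a union bound.

\begin{lemma}\label{lem:upper}
For $G\in\mathcal G(n,\Delta)$, every real $z\ge2$ and every real $k$,
\[
\prob\big(\height(F(G))\ge k\big)\le\frac{4n\,(2z\Delta)^{z-1}z^{-k}}{\sqrt{\log\Delta}}.
\]
\end{lemma}

\begin{proof}
It suffices to treat integers $k\ge0$. We have the identity
\begin{equation}\label{eq:tilt}
\prob(\poi(s)=i)=z^{-i}e^{(z-1)s}\,\prob(\poi(zs)=i).
\end{equation}
Every atom of $\poi(\mu)$ has mass at most $\mu^{-1/2}$, so $\pi_i(s)\le2z^{-i}e^{(z-1)s}s^{-1/2}$ for $i\ge0$. Take $e^s=2z\Delta$ in Theorem \ref{thm:vertex}(iii) and use $c_j(v)\le\Delta^j$. This gives
\[
\prob(\height(v)\ge k)\le\sum_{j\ge0}(2z)^{-j}\cdot\frac{2z^{j-k}(2z\Delta)^{z-1}}{\sqrt{\log\Delta}}.
\]
Now sum the geometric series, and sum over $v$.
\end{proof}

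The next lemma shows that, for suitable graphs, this union bound loses only a constant factor. Its proof occupies Section \ref{sec:construction}.

\begin{lemma}\label{lem:lower}
For each $Z\ge e$ there is $c>0$ with the following property. For every sufficiently large power of two $N$, there is a graph $H_N$ with at most $2N$ vertices such that
\[
\prob\big(\height(F(H_N))\ge k\big)\ge c\,\min\Big\{1,\frac{N^zz^{-k}}{\sqrt{\log N}}\Big\}
\]
for all $z\in[e,Z]$ and all integers $k$ with $|k-z\log N|\le\sqrt{\log N}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:degree}(i) and (ii)]
Write $a=a(n,\Delta)$. We have $z\le Z$ for some $Z=Z(\gamma)$, and all constants in this proof may depend on $\gamma$. By \eqref{eq:centering},
\begin{equation}\label{eq:za}
z^a=n\Delta^{z-1}/\sqrt{\log\Delta}.
\end{equation}
Thus (i) follows from Lemma \ref{lem:upper}.

For (ii) we may assume that $n$ is large. Let $N$ be the power of two in $(\Delta/8,\Delta/4]$, and put $N_i=2^{-i}N$ and $I=\lfloor(\log\Delta)^{1/3}\rfloor$. For each $1\le i\le I$, take $i\lfloor n/\Delta\rfloor$ disjoint copies of $H_{N_i}$. Together they have at most
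\[
2N\lfloor n/\Delta\rfloor\sum_{i\ge1}i2^{-i}\le n
\]
vertices. Adding isolated vertices gives a graph $G\in\mathcal G(n,\Delta)$. By Lemma \ref{lem:representation}, the forests on different copies are independent.

Let $k_i=\lfloor a-zi\rfloor$. Then $|k_i-z\log N_i|=O(I)$, so Lemma \ref{lem:lower} applies. By \eqref{eq:za} and $z\ge2$,
\[
\frac{N_i^zz^{-k_i}}{\sqrt{\log N_i}}\ge\frac{(\Delta/8)^zz^{-a}}{\sqrt{\log\Delta}}\ge8^{-Z}\frac\Delta n .
\]
Each copy of $H_{N_i}$ therefore reaches height $k_i$ with probability at least $c\Delta/n$. Hence $\prob(\height(F(G))<k_i)\le e^{-ci}$ for $1\le i\le I$, and
\[
\ex\big[(a-\height(F(G)))^+\big]\le z+1+z\sum_{i\ge1}e^{-ci}+ae^{-cI}=O(1).
\]
Part (i) bounds $\ex[(\height(F(G))-a)^+]$, and (ii) follows.
\end{proof}

Since $z(n,n)=e$, this also proves Theorem \ref{thm:main}.

\begin{proof}[Proof of \eqref{eq:firstorder}]
Put $\varrho=\log n/\log\Delta$. Sequences along which $\varrho$ is bounded are covered by (i) and (ii), so we may assume that $\varrho\to\infty$. Then $\Delta=n^{o(1)}$ and $z\log\Delta\sim\log n/\log\varrho$.

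Apply Lemma \ref{lem:upper} with $z'=\varrho/(\log\varrho)^2$ in place of $z$. We have $(2z'\Delta)^{z'}=n^{o(1)}$ and $\log z'\sim\log\varrho$. Summing the tail gives $\ex[\height(F(G))]\le(1+o(1))\log n/\log\varrho$.

For the lower bound, fix $\delta\in(0,1)$ and let $k=\lfloor(1-\delta)\log n/\log\varrho\rfloor$. It suffices to find a graph with $n^{o(1)}$ vertices and maximum degree at most $\Delta$ that reaches height $k$ with probability at least $n^{\delta-1-o(1)}$, and then to take disjoint copies.

If $\Delta<\log^2n$, then $\log\varrho\sim\log\log n$ and we use a path with $k$ edges. Its vertices are absorbed in order from one end with probability $1/(2^kk!)\ge n^{\delta-1-o(1)}$.

If $\Delta\ge\log^2n$, we use $K_\Delta$. By Lemma \ref{lem:representation}, if a vertex is outlived by $r\ge1$ others, its parent is outlived by $\lfloor Ur\rfloor$ others, where $U$ is uniform on $(0,1)$. Starting from $r=\Delta-1$, after $i$ steps this number is at least $(\Delta-1)U_1\cdots U_i-i$. Since $k\le\sqrt\Delta$, at least $k$ steps are made if $U_1\cdots U_k\ge e^{-s}$, where $s=\frac13\log\Delta$. This event has probability
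\[
\pi_k(s)\ge e^{-s}(s/k)^k\ge\Delta^{-1/3}(3\varrho)^{-k}\ge n^{\delta-1-o(1)}.\qedhere
\]
\end{proof}

\section{The effect of adding edges}\label{sec:monotone}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Part (i) follows from Theorem \ref{thm:main}(ii) and \eqref{eq:complete}.

For (ii), let $\alpha$ and $\beta$ be the current numbers of roots on the two sides. In $K_{m,m}$, each merger removes a root from either side with probability $1/2$. Thus $\beta-\alpha$ is a simple random walk, stopped within $2m$ steps when one side has no roots left. The final number of trees is $|\beta-\alpha|$, whose second moment is at most $2m$.

Now make the first side a clique. There are $\alpha(\alpha-1+\beta)$ ordered pairs that remove a root from the first side, and $\alpha\beta$ that remove one from the second. Until the process ends, the expected increment of $\beta-\alpha$ is therefore
\[
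\frac{\alpha-1}{\alpha-1+2\beta}\ge0.
\]
Before each of the first $\lfloor m/2\rfloor$ mergers we have $\alpha-1\ge m/2$ and $\beta\le m$, so this increment is at least $1/5$. The number of trees is at least the final value of $\beta-\alpha$, and the result follows.
\end{proof}

\section{Quantitative results on $H_N$}\label{sec:construction}

This section proves Lemma \ref{lem:lower}. We define $H_N$, control its root process, and then count long paths conditionally on that process. Throughout, $Z\ge e$ is fixed, $j_0$ is a sufficiently large integer depending only on $Z$, and $N$ is a power of two that is sufficiently large in terms of $Z$ and $j_0$.

\subsection{A tree of cliques}

For $j\ge1$ put
\[
b_j=16^j,\qquad q_j=2^{b_j},\qquad \eps_j=8^{-j},\qquad \eta_j=j^{-2}.
\]
Let $J$ be the largest integer with $q_J\le N^{1/100}$. Since $q_{j+1}=q_j^{16}$, we have $q_J>N^{1/1600}$. Set $n_{j_0}=N$, and $n_j=Nq_j^{-3}$ for $j_0<j\le J$.

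The vertices of $H_N$ are partitioned into cliques, which are arranged in a rooted tree with levels $j_0,\dots,J$. From now on, ``clique'' means one of these. A clique at level $j$ has a \emph{core} of $n_j$ vertices. If $j>j_0$, it also has $\eps_jn_j/q_j$ further vertices, called \emph{ports}.

There is one clique at level $j_0$. For $j_0<j\le J$, split the core of each clique at level $j-1$ into $q_j$ \emph{groups} of equal size. For each group, create $q_j$ new cliques at level $j$, called its \emph{children}, and join every vertex of the group to every port of these children. There are no other edges. In particular, a core vertex at level $j-1$ has exactly $\eps_jn_j$ neighbours outside its clique.

Level $j>j_0$ has at most $\prod_{i\le j}q_i^2\le q_j^{32/15}$ cliques, and hence at most $2Nq_j^{-13/15}$ vertices. So $H_N$ has at most $2N$ vertices.

A \emph{block} is a group, the set of ports of a clique, or the core of a clique at level $J$. The blocks partition the vertex set, and vertices in the same block have the same closed neighbourhood. Every block size is a power of two and is at least $Nq_J^{-5}\ge N^{0.95}$.

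\subsection{The root process on $H_N$}

The \emph{rank} $r(v)$ of a vertex $v$ is the number of core vertices of its own clique that outlive it. We divide the neighbours that outlive $v$ into classes.
\begin{itemize}
\item The \emph{inner class} consists of those in the core of the clique of $v$. Their ranks are $0,\dots,r(v)-1$.
\item If $v$ belongs to a group, each child of that group gives an \emph{exit class}, consisting of its ports that outlive $v$. Let $\out(v)$ be the total size of the exit classes.
\item The remaining neighbours that outlive $v$ form the \emph{bad class}, of size $\bad(v)$.
\end{itemize}
For a nonempty class $X$ and $u\in(0,1)$, list the members of $X$ in decreasing order of $T_w$, breaking any ties arbitrarily. Let $X(u)$ be the member preceded by exactly $\lfloor u|X|\rfloor$ others. Inner and exit classes lie inside cliques, so they have no ties.

For $j_0<j\le J$, call a core vertex $v$ at level $j-1$ \emph{ready} if
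\[
Nq_j^{-6}\le r(v)\le\eta_jn_j .
\]
A move to $X(u)$ in the inner class takes the rank $r$ to $\lfloor ur\rfloor$. Part (ii) below says that an exit from a ready vertex does almost as well.

\begin{lemma}\label{lem:environment}
With probability $1-o(1)$ as $N\to\infty$, the following hold for all $j_0<j\le J$.
\begin{enumerate}
\item If $v$ is a core vertex at level $j-1$ with $r(v)\ge Nq_j^{-6}$, then $\bad(v)\le q_j^{-1/20}r(v)$.
\item If $v$ is a ready vertex at level $j-1$, then $\out(v)\ge\eps_jr(v)/2$, and each exit class $X$ of $v$ has $0<|X|\le2\out(v)/q_j$. For $1/q_j\le u<1$, the port $y=X(u)$ satisfies
\[
r(y)\ge(1-2\eta_j)\,u\,r(v)
\qquad\text{and}\qquad
\bad(y)\le q_j^{-1/20}r(y).
\]
\item If $v$ is a core vertex at level $J$, then $\bad(v)\le2\cdot10^4+2q_J^{-1/2}r(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All implicit constants in this proof are absolute. For a clique $K$, write $\core_K(t)$ and $\port_K(t)$ for the numbers of its core vertices and ports in $R_t$. For a block $B\subseteq K$, let $\partial B$ be its set of neighbours outside $K$, and define
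\[
h_K(t)=\int_0^t|R_s\cap K|\,ds,
\qquad
x_B(t)=\int_0^t|R_s\cap\partial B|\,ds.
\]
A vertex $v\in B$ belongs to $R_t$ if $\xi_v>h_K(t)+x_B(t)$, and only if $\xi_v>h_K(t)+x_B(t)-t$.

By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas}, the empirical distribution function of $(\xi_v)_{v\in B}$ is uniformly within $\delta$ of the exponential distribution function, except with probability at most $2e^{-2|B|\delta^2}$. Take $\delta=N^{-1/3}$ and a union bound over blocks. With probability $1-o(1)$, for all blocks and all $t\le N^{-1/3}$,
\begin{equation}\label{eq:dkw}
\left|\frac{|R_t\cap B|}{|B|}-e^{-h_K(t)-x_B(t)}\right|\le\zeta:=2N^{-1/3}.
\end{equation}
We deduce (i) and (ii) from \eqref{eq:dkw} deterministically.

Fix $j$, and write $q=q_j$, $\eps=\eps_j$, $\eta=\eta_j$ and
\[
t^*=\frac{q^8}N,\qquad\varphi(t)=\frac{n_j}{1+n_jt}.
\]
Note that $\zeta\le2q^{-33}$ and $t^*\le N^{-1/3}$. All estimates below are for $t\le t^*$, and derivatives are right derivatives. For any clique $K$, summing \eqref{eq:dkw} over its blocks gives $(e^{h_K})'\le N(1+\zeta e^{h_K})$. Hence
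\begin{equation}\label{eq:apriori}
e^{h_K(t)}\le(1+Nt)e^{\zeta Nt}\le2q^8,
\end{equation}
and \eqref{eq:dkw} becomes
\begin{equation}\label{eq:block}
|R_t\cap B|=|B|\,e^{-h_K(t)}\big(e^{-x_B(t)}+O(q^{-25})\big).
\end{equation}

\medskip\noindent\emph{Cliques at level $j$.}
Let $K'$ be at level $j$, with port set $P$. Every block $B$ in its core has $x_B(t)\le q^{-40}$. Indeed, $x_B=0$ if $j=J$, and $x_B(t)\le n_{j+1}t^*$ otherwise. Also $|P|\le n_j/q$. By \eqref{eq:block}, $(e^{h_{K'}})'=(1+O(1/q))n_j$, so $e^{h_{K'}(t)}=(1+O(1/q))(1+n_jt)$. Substituting back gives
\begin{equation}\label{eq:child}
\core_{K'}(t)=(1+O(1/q))\varphi(t),
\qquad
\port_{K'}(t)=\frac{\eps\varphi(t)}q\big(e^{-x_P(t)}+O(1/q)\big).
\end{equation}

\medskip\noindent\emph{Cliques at level $j-1$.}
Let $K$ be at level $j-1$. Each group $B\subseteq K$ has $q$ children, so \eqref{eq:child} gives
\begin{equation}\label{eq:external}
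x_B(t)\le2\eps\int_0^t\varphi(s)\,ds\le2\eps\log(1+q^5)\le11\eps\log q .
\end{equation}
By \eqref{eq:block}, it follows that $\core_K(t)\ge\frac12n_{j-1}e^{-h_K(t)}q^{-11\eps}$, whereas every block $B\subseteq K$ has $|R_t\cap B|\le2|B|e^{-h_K(t)}$. A group has $n_{j-1}/q$ vertices, and $K$ has at most $n_{j-1}q^{-1/16}$ ports. Since $j_0$ is large,
\begin{equation}\label{eq:parent}
\port_K(t)\le q^{-1/20}\core_K(t),
\qquad
|R_t\cap B|\le q^{-3/4}\core_K(t)\quad\text{for each group }B\subseteq K.
\end{equation}
If $K'$ is a child of a group in $K$, then \eqref{eq:parent} and \eqref{eq:apriori} show that its port set has $x_P(t)\le q^{-3/4}h_K(t)=O(q^{-1/2})$. Thus \eqref{eq:child} improves to
\begin{equation}\label{eq:ports}
\port_{K'}(t)=(1+O(q^{-1/2}))\,\eps\varphi(t)/q .
\end{equation}
Next, the function $M(t)=\sum_{B\subseteq K}|B|e^{-x_B(t)}$ is nonincreasing, and $M(t)\ge|K|/q$ by \eqref{eq:external}. Therefore \eqref{eq:block} gives $(e^{h_K})'=(1+O(1/q))M$. Integrating, we get $e^{h_K(t)}\ge(1-O(1/q))tM(t)$. Dividing these two estimates yields
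\begin{equation}\label{eq:oneovert}
t\,\core_K(t)\le t\,h_K'(t)\le1+O(1/q).
\end{equation}

\medskip\noindent\emph{Proof of (i) and (ii).}
Let $v$ be a core vertex of $K$ with $r(v)\ge Nq^{-6}$. By \eqref{eq:oneovert}, $\core_K(t^*)\le2Nq^{-8}$, so $T_v\le t^*$. Now (i) is the first inequality in \eqref{eq:parent} at time $T_v$.

Suppose that $v$ is ready. For $T_v\le t\le t^*$ we have $\core_K(t)\le r(v)\le\eta n_j$. Since $1/\varphi(t)=1/n_j+t$, inequality \eqref{eq:oneovert} gives
\begin{equation}\label{eq:compare}
\core_K(t)\le(1+\eta+O(1/q))\,\varphi(t).
\end{equation}
At $t=T_v$ the left side is $r(v)$. The claims about $\out(v)$ and $|X|$ now follow from \eqref{eq:ports}.

Let $X\subseteq K'$ be an exit class, and let $y=X(u)$ with $u\ge1/q$. We have $u|X|\ge\frac12\eps Nq^{-8}\ge q$, while $\port_{K'}(t^*)\le2\eps Nq^{-9}$. Exactly $\lfloor u|X|\rfloor$ ports of $K'$ outlive $y$, so $T_y\le t^*$. Comparing \eqref{eq:ports} at times $T_v$ and $T_y$ gives
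\[
\varphi(T_y)=(1+O(q^{-1/2}))\,u\,\varphi(T_v).
\]
By \eqref{eq:child} and \eqref{eq:compare}, $r(y)=(1+O(1/q))\varphi(T_y)\ge(1-2\eta)u\,r(v)$. The bad class of $y$ consists of ports of $K'$ and vertices in the group of $v$. By \eqref{eq:parent}, \eqref{eq:ports} and \eqref{eq:compare}, its size is $O(q^{-3/4})\varphi(T_y)\le q^{-1/20}r(y)$. This proves (ii).

\medskip\noindent\emph{Proof of (iii).}
List the vertices of a clique at level $J$ in decreasing order of $\xi_w$. This is a uniform ordering. For $m\ge1$ and $\ell=\lceil10^4+mq_J^{-1/2}\rceil$, the probability that at least $\ell$ of the first $m$ vertices are ports is at most
\[
\binom m\ell q_J^{-\ell}\le\big(eq_J^{-1/2}\big)^{10^4}=O(N^{-3}).
\]
There are at most $2N$ choices of the clique and of $m$, so with probability $1-o(1)$ none of these events occurs.

Let $v$ be a core vertex of such a clique. We may assume that $T_v<\infty$. While they are roots, all core vertices of the clique have the same degree in $R_t$, and its ports have at least that degree. Hence exactly $r(v)$ core vertices precede $v$ in the list, and the number $p$ of ports that precede $v$ is at least $\bad(v)$. We have $p\le10^4+(p+r(v))q_J^{-1/2}$, which implies (iii).
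\end{proof}

\subsection{Counting long paths}

Put $L=\log N$, and fix $z\in[e,Z]$ and an integer $k$ with $|k-zL|\le\sqrt L$. All constants below are uniform in $z$ and $k$. Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$, and put $S_0=0$ and $S_i=-\log(U_1\cdots U_i)$. Set $\theta=10^{-6}$. Given a constant $A$, say that $S$ is \emph{regular up to $i$} if
\begin{equation}\label{eq:regular}
|S_\ell-\ell/z|\le A\ell^{2/3}\quad\text{for all }\ell\le i,
\qquad\text{and}\qquad
\sum_{\ell=0}^ie^{S_\ell}\le\theta N .
\end{equation}

\begin{lemma}\label{lem:regular}
There are $A,c>0$, depending only on $Z$, such that $S$ is regular up to $k$ with probability at least $cN^{z-1}z^{-k}/\sqrt L$.
\end{lemma}

\begin{proof}
Let $\beta=\log(8Z/\theta)$ and $s\in[L-\beta-1,L-\beta]$. The density of $S_k$ at $s$ is $\prob(\poi(s)=k-1)$. Since $k-zs=O(\sqrt L)$, identity \eqref{eq:tilt} and Stirling's formula show that this is at least $cN^{z-1}z^{-k}/\sqrt L$. It remains to show that, given $S_k=s$, each condition in \eqref{eq:regular} fails with probability at most $1/4$.

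Given $S_k=s$, the variables $S_1,\dots,S_{k-1}$ are the order statistics of independent uniform points in $[0,s]$. The conditional mean of $\sum_{\ell=0}^ke^{S_\ell}$ is thus at most $(2+k/s)e^s\le2Ze^s\le\theta N/4$. Markov's inequality handles the second condition.

The same conditional law is that of $(s\Gamma_\ell/\Gamma_k)_{\ell\le k}$, where $\Gamma$ is an unconditioned copy of $S$. By the law of the iterated logarithm there is an absolute constant $A_0$ such that, with probability at least $3/4$, we have $|\Gamma_\ell-\ell|\le A_0\ell^{2/3}$ for all $\ell$. On this event $s/\Gamma_k=1/z+O(k^{-1/3})$, so $s\Gamma_\ell/\Gamma_k=\ell/z+O(\ell^{2/3})$ for $\ell\le k$. This gives the first condition.
\end{proof}

Fix this value of $A$. Until the final proof of this section, we condition on values of $(\xi_v)$ for which the conclusions of Lemma \ref{lem:environment} hold. Constants implicit in $O(\cdot)$ now depend only on $Z$, and in particular not on $j_0$.

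By Lemma \ref{lem:representation}, we can generate the forest as follows. Each vertex $v$ with $T_v<\infty$ chooses one of its classes $X$, with probability proportional to $|X|$, and an independent uniform variable $U(v)\in(0,1)$. Its parent is $X(U(v))$. Different vertices make independent choices.

Call the $N/2$ vertices at level $j_0$ with rank at least $N/2$ \emph{sources}. For a source $x$, let $x=v_0,v_1,\dots$ be the path to its root. Step $i$ goes from $v_{i-1}$ to $v_i$ and uses $U_i=U(v_{i-1})$. No vertex is repeated. So, when studying a single source, we may sample an independent uniform sequence $(U_i)$ first, and then make the class choices one at a time. Define $S$ from this sequence as above.

Put $m_j=\lfloor4zb_j\rfloor$. This will be the deadline for reaching level $j$. Step $i$ is \emph{legal} if
\begin{itemize}
\item it uses an inner class, or an exit class of a ready vertex; and
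\item if $v_i$ is at level $j-1$ with $j\le J$, then $i<m_j$.
\end{itemize}
The source $x$ is \emph{$i$-good} if its first $i$ steps exist and are legal, and $S$ is regular up to $i$. This event is determined by the choices made at $v_0,\dots,v_{i-1}$. Along legal steps the level never decreases, and at most one port is visited at each level. Let $W$ be the number of $k$-good sources. If $W>0$, the forest has height at least $k$.

\begin{lemma}\label{lem:rank}
If $x$ is $i$-good, then $r(v_i)\ge Ne^{-S_i}/4$. Moreover, for $j_0<j\le J$:
\begin{enumerate}
\item if $v_i$ is at level $j-1$, then $r(v_i)\ge Nq_j^{-6}$; and
\item if $v_i$ is a core vertex at level $j-1$ or a port at level $j$, then $\bad(v_i)\le q_j^{-1/20}r(v_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_\ell=r(v_\ell)e^{S_\ell}$, so that $Y_0\ge N/2$. If step $\ell$ is inner, then $r(v_\ell)=\lfloor U_\ell r(v_{\ell-1})\rfloor$, and hence $Y_\ell\ge Y_{\ell-1}-e^{S_\ell}$. If step $\ell$ enters level $j$, then $\ell\le m_j$. Regularity gives $S_\ell-S_{\ell-1}=O(b_j^{2/3})$, so $U_\ell\ge1/q_j$. Lemma \ref{lem:environment}(ii) then yields $Y_\ell\ge(1-2\eta_j)Y_{\ell-1}$, and also the claim about ports in (ii). Since $j_0$ is large,
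\[
Y_i\ge\frac N2\prod_{j>j_0}(1-2\eta_j)-\theta N\ge\frac N4 .
\]
If $v_i$ is at level $j-1$, then $i<m_j$ and $S_i\le4b_j+O(b_j^{2/3})$. As $4<6\log2$, this gives (i). The claim about core vertices now follows from Lemma \ref{lem:environment}(i).
\end{proof}

\begin{lemma}\label{lem:first}
We have $\ex[W]\ge cN^zz^{-k}/\sqrt L$.
\end{lemma}

\begin{proof}
Fix a source $x$ and condition on a sequence $S$ that is regular up to $k$. By Lemma \ref{lem:regular}, it suffices to show that $x$ is $k$-good with conditional probability at least $1/2$.

If $x$ is $i$-good, then $r(v_i)>0$ by Lemma \ref{lem:rank}, so the next step exists. We consider the three ways in which the first illegal step can occur. In the first two cases we bound the sum of the one-step conditional probabilities along any legal initial segment. This bounds the probability of that kind of failure.

\medskip\noindent\emph{A bad class is chosen.}
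At $v_i$ this has probability at most $\bad(v_i)/r(v_i)$. A legal path visits at most $m_j$ core vertices at level $j-1$, and at most one port at level $j$. We use Lemma \ref{lem:rank}(ii) for these vertices. For core vertices at level $J$ we use Lemma \ref{lem:environment}(iii) and $r(v_i)\ge Ne^{-S_i}/4$. The sum is at most
\[
\sum_{j>j_0}(m_j+1)q_j^{-1/20}+8\cdot10^4\,\theta+2kq_J^{-1/2}.
\]
The middle term equals $0.08$, so the total is less than $1/6$ when $j_0$ and $N$ are large.

\medskip\noindent\emph{An exit is taken from a vertex that is not ready.}
By Lemma \ref{lem:rank}(i), at level $j-1$ this can only happen from a core vertex $v_i$ with $r(v_i)>\eta_jn_j$. It then has probability at most $\eps_jn_j/r(v_i)$. Let $i_1<m_j$ be the last such index on the segment. The steps between $v_i$ and $v_{i_1}$ are inner, so
\[
r(v_i)\ge e^{S_{i_1}-S_i}r(v_{i_1})\ge e^{S_{i_1}-S_i}\eta_jn_j .
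\]
The difference $S_{i_1}-S_i$ is nonnegative, and by regularity it is at least $(i_1-i)/z-O(b_j^{2/3})$. The sum at level $j-1$ is therefore at most
\[
\frac{\eps_j}{\eta_j}\sum_{i\le i_1}e^{-(S_{i_1}-S_i)}
=O\Big(\frac{\eps_jb_j^{2/3}}{\eta_j}\Big)=O\big(j^22^{-j/3}\big).
\]
Its sum over $j>j_0$ is less than $1/6$ when $j_0$ is large.

\medskip\noindent\emph{A deadline is missed.}
In the remaining case, for some $j$ the first illegal step is an inner step, it is step $m_j$, and $v_{m_j}$ is at level $j-1$. The earlier deadlines were met, so all steps from $m_{j-1}+1$ to $m_j$ are inner. On such a path, for $3zb_j\le i<m_j$,
\[
r(v_i)\le Ne^{-(S_i-S_{m_{j-1}})}
\le N\exp\big(-\tfrac{11}4b_j+O(b_j^{2/3})\big)\le\eta_jn_j,
\]
because $11/4>3\log2$. The path has thus taken an inner step from each of at least $2b_j$ successive ready vertices. By Lemma \ref{lem:environment}(ii), the probability of this is at most
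\[
(1+\eps_j/2)^{-2b_j}\le\exp(-2^{j-1}).
\]
Again the sum over $j>j_0$ is less than $1/6$.
\end{proof}

We now fix $j_0$. The next estimate is where the branching of the tree of cliques is used.

\begin{lemma}\label{lem:second}
There is a constant $C$, depending only on $Z$, such that $\ex[W^2]\le\ex[W](\ex[W]+C)$.
\end{lemma}

\begin{proof}
Write $v_i(y)$ for the $i$th vertex on the path from a source $y$. For a vertex $w$, put
\[
g(w)=\sum_{y\text{ a source}}\ \sum_{i=1}^k\prob\big(y\text{ is $i$-good and }v_i(y)=w\big).
\]
Let $w$ be at level $j$. Only indices $i=O(b_j)$ contribute. This follows from the deadline $m_{j+1}$ if $j<J$, and from $k=O(b_J)$ if $j=J$.

A legal step to $w$ starts in a clique $K$ determined by $w$. It is the clique of $w$ if $w$ is a core vertex, and the parent of that clique if $w$ is a port. Let $j'\ge j-1$ be the level of $K$, and put $\sigma=(i-1)/z+Ai^{2/3}$. We bound each summand of $g(w)$ by a product of three factors.

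First, regularity requires $S_{i-1}\le\sigma$. Since $\ex[e^{-(z-1)S_{i-1}}]=z^{-(i-1)}$, this has probability at most $e^{(z-1)\sigma}z^{-(i-1)}$.

Second, suppose that $j'>j_0$, and condition on $S_1,\dots,S_{i-1}$. A legal path enters level $j'$ at most once. Given that it takes an exit from a particular ready vertex, it enters $K$ with probability at most $2/q_{j'}$, by Lemma \ref{lem:environment}(ii). So the conditional probability that $y$ is $(i-1)$-good and $v_{i-1}(y)\in K$ is at most $2/q_{j'}$.

Third, condition on the first $i-1$ steps and their uniform variables, with $y$ being $(i-1)$-good. The next vertex is $w$ with probability at most $1/r(v_{i-1}(y))\le4e^\sigma/N$, by Lemma \ref{lem:rank}.

Because $z\ge e$, the product of the first and third factors is
\[
\frac4N\,e^{z\sigma}z^{-(i-1)}=\frac4N\Big(\frac ez\Big)^{i-1}e^{zAi^{2/3}}\le\frac4N\,e^{ZAi^{2/3}} .
\]
Summing over $y$ and $i$, we get $g(w)\le\exp(O(b_j^{2/3}))$ at every level. For $j\ge j_0+2$, the second factor improves this to
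\[
g(w)\le\exp\big(O(b_j^{2/3})\big)\,2^{-b_j/16}.
\]
Let $P=\{v_0(x),\dots,v_{k-1}(x)\}$ for a $k$-good source $x$. This set has $O(b_j)$ vertices at level $j$. Summing over levels shows that $\sum_{w\in P}g(w)\le C_1$, where $C_1$ depends only on $Z$ and $j_0$.

Now condition on the path of a $k$-good source $x$ and on the choices made at the vertices of $P$. The choices outside $P$ keep their original law. If a source $y$ is $k$-good, then one of the following holds:
\begin{itemize}
\item $y$ is $k$-good and $v_0(y),\dots,v_{k-1}(y)$ all lie outside $P$;
\item $y\in P$; or
\item the path from $y$ first meets $P$ at some step $1\le i<k$, and $y$ is $i$-good.
\end{itemize}
For fixed $P$, the first and third events depend only on choices outside $P$. Their probabilities, summed over $y$, are therefore at most $\ex[W]$ and $\sum_{w\in P}g(w)$ respectively. The second holds for at most $m_{j_0+1}$ sources. Hence
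\[
\ex[W\mid x\text{ is $k$-good}]\le\ex[W]+m_{j_0+1}+C_1 .
\]
Multiply by $\prob(x\text{ is $k$-good})$ and sum over $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
For large $N$, the conclusions of Lemma \ref{lem:environment} hold with probability at least $1/2$. Conditionally on any such $(\xi_v)$, the Cauchy--Schwarz inequality and Lemmas \ref{lem:first} and \ref{lem:second} give
\[
\prob(W>0)\ge\frac{\ex[W]^2}{\ex[W^2]}\ge\frac{\ex[W]}{\ex[W]+C}
\ge c\,\min\Big\{1,\frac{N^zz^{-k}}{\sqrt L}\Big\}.
\]
On the event $W>0$ we have $\height(F(H_N))\ge k$.
\end{proof}

\section{Questions and future research}\label{sec:questions}

The results above leave several problems about heights open.

\begin{enumerate}
\item The graphs $H_N$ have degrees of many different orders. Is \eqref{eq:complete} the largest expected height, up to $O(1)$, among regular graphs with $n$ vertices?
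\item For $\Delta=n^{o(1)}$, Theorem \ref{thm:degree} gives only the leading term. What are the next terms, and which graphs attain them?
\item Theorem \ref{thm:vertex}(i) identifies the largest expected height of a uniform vertex in a $d$-regular graph. What is the smallest, as $d\to\infty$? The graph $K_{d,d}$ is a natural candidate, since its coalescent ends while many roots remain.
\end{enumerate}

One can also pose the extremal problem for the additive coalescent on a graph, a process whose study is suggested in \cite{AAK}. There a root may attach to a vertex that is not a root. The set of roots is then no longer a Markov chain in general, so a potential would have to take the trees themselves into account.

\end{document}
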